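\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Wronskians and the Hermite--Joubert problem]
{A Wronskian proof of the Hermite--Joubert theorem in degree seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

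\begin{abstract}
Chebolu, Min\'a\v{c}, Nikzad and Ure proved that every field extension of degree seven in
characteristic zero has a generator $a$ with $\tr(a)=\tr(a^3)=0$, obtained from an explicit
covariant $q$ of a binary septic $f$. We give a short proof of their theorem, formula included.
In suitable coordinates $f$ satisfies a third-order linear differential equation, and a count
of dimensions supplies two more polynomial solutions. By Abel's identity the Wronskian of the
three is a multiple of $q^3$, and $\tr(a^3)=0$ becomes the classical Reiss relation. We also
show that the covariant is, up to a scalar, the single transvectant $(f,H^3)_4$, where
$H=(f,f)_6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E/F$ be a separable field extension of degree $n$, with trace $\tr=\tr_{E/F}$. Each
generator $a$ of $E$ has a minimal polynomial $Y^n+c_1Y^{n-1}+\dots+c_n$, and one would like to
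choose $a$ so that some of the $c_i$ disappear.

\begin{problem}[Hermite--Joubert]
Does $E/F$ have a generator with $c_1=c_3=0$?
\end{problem}

From now on $F$ has characteristic zero. Newton's identities give $c_1=-\tr(a)$ and, when this
is zero, $3c_3=-\tr(a^3)$. So the condition reads $\tr(a)=\tr(a^3)=0$. The answer is yes for
$n=5$ by Hermite \cite{Hermite} and for $n=6$ by Joubert \cite{Joubert}; see Coray \cite{Coray}
and Kraft \cite{Kraft} for modern proofs. Reichstein \cite{Reichstein} showed that it can be no,
for instance when $n$ is a power of $3$. The case $n=7$, listed as open by Brassil and Reichstein
\cite{BR}, was settled by Chebolu, Min\'a\v{c}, Nikzad and Ure \cite{CMNU}. Theirs is the only
earlier proof that we know.

This note gives a simpler one. We identify a polynomial $f(T)=\sum_{i=0}^7a_iT^{7-i}$ with the
binary septic $\sum_ia_iX^{7-i}Z^i$ and, with transvectants as in Definition~\ref{def:tv}, we put
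\begin{equation}\label{eq:R}
  H=(f,f)_6,\qquad R_f=(f,H^3)_4,\qquad q_f(T)=-\frac{R_f(T,1)}{2^{33}\,3^{15}\,5^{5}}.
\end{equation}
Thus $H$ is a quadratic form, $R_f$ is a quintic form, and $\deg q_f\le5$. The numerical factor
plays no part in the argument. It is there to make $q_f$ exactly the polynomial of that name in
\cite{CMNU}, where it is defined through a chain of eight transvectants
(Proposition~\ref{prop:compare}). The following is therefore \cite[Theorem~1.2]{CMNU}.

\begin{theorem}\label{thm:main}
Let $E/F$ be a field extension of degree seven in characteristic zero. For each generator
$\theta$ of $E/F$, with minimal polynomial $f_\theta$, the element
\[
  a=\frac{q_{f_\theta}(\theta)}{f_\theta'(\theta)}
\]
has $\tr(a)=\tr(a^3)=0$. The affine space underlying $E$ has a Zariski-open subset $\mathcal W$,
consisting of generators, such that $\mathcal W(F)\neq\emptyset$ and such that $a$ is nonzero and
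generates $E/F$ whenever $\theta\in\mathcal W(F)$. In particular, some generator of $E/F$ has
minimal polynomial
\[
  Y^7+c_2Y^5+c_4Y^3+c_5Y^2+c_6Y+c_7 .
\]
\end{theorem}

The substance of the theorem is the second of the following two identities.

\begin{theorem}\label{thm:identity}
Let $f\in\Fbar[T]$ be separable of degree seven, with roots $r_1,\dots,r_7$, and let
$y_i=q_f(r_i)/f'(r_i)$. Then $\sum_iy_i=0$ and $\sum_iy_i^3=0$.
\end{theorem}

We take two ideas from \cite{CMNU}. The first is to move the zeros of $H$ to $0$ and $\infty$,
which makes $q_f$ a multiple of $q=a_1T^5-a_3T^3-a_4T^2+a_6$. The second is to realise the $y_i^3$
as the residues of a function $g/f^2$. The difficulty is to produce $g$. In \cite{CMNU} it is
written down, together with two auxiliary polynomials, and the required congruence
$f'g'-f''g\equiv q^3\pmod f$ is checked by means of four polynomial identities and a table of
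twenty numerical ones.

Here we need no formula for $g$, and we never expand $q^3$. The septic is killed by an operator
\[
  L=q\,\partial^3-3q'\,\partial^2+\cdots,\qquad \partial=d/dT,
\]
which maps the span of $1,T^2,T^5,T^7$ into the span of $T^2,T^4$. So $L$ kills two further
polynomials $u,v$. The first two coefficients of $L$ force the Wronskian of $f,u,v$ to be a
multiple of $q^3$, and $g=uv'-u'v$ does what is needed. The only calculation in this step is to
apply $L$ to a monomial.

\subsection*{Organization}
Section~\ref{sec:sums} gives a criterion, valid in any degree, for a sum of cubes to vanish.
Section~\ref{sec:covariant} computes the covariant in the special coordinates.
Theorems~\ref{thm:identity} and~\ref{thm:main} are proved in Sections~\ref{sec:identity}
and~\ref{sec:main}. Section~\ref{sec:compare} serves only to match \eqref{eq:R} with the
definition in \cite{CMNU}, and Section~\ref{sec:example} contains an example.

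\section{Sums over roots and Wronskians}\label{sec:sums}

In this section all polynomials have coefficients in $\Fbar$, and $f$ is separable of degree $n$
with roots $r_1,\dots,r_n$. We write
\[
  W(f,u,v)=\det\begin{pmatrix}f&u&v\\ f'&u'&v'\\ f''&u''&v''\end{pmatrix}.
\]
Both parts of the next lemma are classical. Part (a) is due to Euler. Part (b) is the Reiss
relation (see \cite{Green}) for the plane curve $(f:u:v)$ and the line on which the first
coordinate vanishes.

\begin{lemma}\label{lem:reiss}
\textup{(a)} If $\deg q\le n-2$, then $\sum_iq(r_i)/f'(r_i)=0$.

\textup{(b)} If $\deg u\le n$ and $\deg v\le n$, then $\sum_iW(f,u,v)(r_i)/f'(r_i)^3=0$.
\end{lemma}

\begin{proof}
If a rational function is $O(T^{-2})$ at infinity, its residues at finite points add up to zero.
For (a), apply this to $q/f$. For (b), apply it to $g/f^2$ with $g=uv'-u'v$; here
$\deg g\le2n-2$ because the terms in $T^{2n-1}$ cancel. At a root $r$ we have
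$f=f'(r)(T-r)+\frac12f''(r)(T-r)^2+\cdots$, so the residue of $g/f^2$ is
$(f'g'-f''g)(r)/f'(r)^3$. The numerator equals $-W(f,u,v)(r)$, since expansion along the first
column gives
\[
  W(f,u,v)=f\cdot(u'v''-u''v')-f'g'+f''g.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $L=q\,\partial^3-3q'\,\partial^2+p\,\partial+s$, where $q\neq0$, $p$ and $s$ are polynomials.
Suppose that $L$ kills three linearly independent polynomials $f,u,v$ of degree at most $n$. Then
\[
  \sum_{i=1}^n\frac{q(r_i)^3}{f'(r_i)^3}=0 .
\]
\end{proposition}

\begin{proof}
Let $W=W(f,u,v)$. Its derivative is the same determinant with last row $(f''',u''',v''')$, so the
differential equation gives Abel's identity $qW'=3q'W$. Hence $W=cq^3$ for a constant $c$.
In characteristic zero, linearly independent polynomials have nonzero Wronskian: in a basis of
monic polynomials of distinct degrees, its leading coefficient is the Vandermonde determinant of
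the degrees. So $c\ne0$, and Lemma~\ref{lem:reiss}(b) applies.
\end{proof}

\section{The covariant}\label{sec:covariant}

\begin{definition}\label{def:tv}
The $r$th (unnormalised) \emph{transvectant} of two binary forms $\varphi,\psi$ is
\[
  (\varphi,\psi)_r=\sum_{j=0}^r(-1)^j\binom rj
  \bigl(\partial_X^{r-j}\partial_Z^{j}\varphi\bigr)\bigl(\partial_X^{j}\partial_Z^{r-j}\psi\bigr).
\]
\end{definition}

Its basic property \cite{Olver} is that
\begin{equation}\label{eq:equiv}
  (\varphi\circ\gamma,\psi\circ\gamma)_r=(\det\gamma)^r\,(\varphi,\psi)_r\circ\gamma
  \qquad\text{for }\gamma\in\GL_2(\Fbar).
\end{equation}
Thus $H$ and $R_f$ are \emph{covariants}: they depend polynomially on $f$, and their formation
commutes with substitutions in $\SL_2$.

The value of $\partial_X^{6-j}\partial_Z^jf$ at $(1,0)$ is $(7-j)!\,j!\,a_j$. The coefficient of
$X^2$ in $H$ is therefore $6!\sum_j(-1)^j(j+1)!\,(7-j)!\,a_ja_{6-j}$, and that of $Z^2$ is found by
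exchanging $a_i$ with $a_{7-i}$. These two coefficients are $207360A$ and $207360C$, where
\begin{equation}\label{eq:AC}
\begin{aligned}
  A&=35a_0a_6-10a_1a_5+5a_2a_4-2a_3^2,\\
  C&=35a_1a_7-10a_2a_6+5a_3a_5-2a_4^2 .
\end{aligned}
\end{equation}
We shall use two values of $H$, both immediate from the definition:
\begin{equation}\label{eq:values}
\begin{aligned}
  H&=2\cdot5040^2\,XZ &&\text{for } f=X^7+Z^7,\\
  H&=-10\cdot720^2\,XZ &&\text{for } f=X^6Z+XZ^6.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:four}
Every binary septic $f$ satisfies
\[
  (f,X^3Z^3)_4=-8640\,q,\qquad\text{where}\quad q=a_1X^5-a_3X^3Z^2-a_4X^2Z^3+a_6Z^5 .
\]
In particular $R_f=-8640\lambda^3q$ if $H=\lambda XZ$, and $R_f\ne0$ for $f=X^6Z+XZ^6$.
\end{lemma}

\begin{proof}
By definition $(f,X^3Z^3)_4=-72\,(X^2f_{XXXZ}-3XZf_{XXZZ}+Z^2f_{XZZZ})$. For
$f=X^7$, $X^6Z$, $X^5Z^2$, $X^4Z^3$ the bracket equals $0$, $120X^5$, $0$, $-120X^3Z^2$
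respectively. The other four monomials follow by exchanging $X$ and $Z$.
\end{proof}

\section{Proof of the cubic identity}\label{sec:identity}

Given $f=\sum_ia_iT^{7-i}$, let $q=a_1T^5-a_3T^3-a_4T^2+a_6$ as in Lemma~\ref{lem:four}, and set
\[
  L=q\,\partial^3-3q'\,\partial^2+6\,(15a_1T^3-4a_3T-a_4)\,\partial-210a_1T^2 .
\]

\begin{lemma}\label{lem:L}
The operator $L$ maps $V=\langle1,T^2,T^5,T^7\rangle$ into $\langle T^2,T^4\rangle$, and
$Lf=6\,(AT^4-CT^2)$.
\end{lemma}

\begin{proof}
Collecting the terms in $a_1,a_3,a_4,a_6$ gives
\begin{align*}
  LT^m={}&a_1(m-5)(m-6)(m-7)\,T^{m+2}-a_3\,m(m-5)(m-7)\,T^{m}\\
         &-a_4\,m(m-2)(m-7)\,T^{m-1}+a_6\,m(m-1)(m-2)\,T^{m-3}.
\end{align*}
So $\frac16L$ acts as follows:
\begin{align*}
  T^7&\mapsto35a_6T^4,          & T^6&\mapsto a_3T^6+4a_4T^5+20a_6T^3,\\
  T^5&\mapsto5a_4T^4+10a_6T^2,  & T^4&\mapsto-a_1T^6-2a_3T^4+4a_4T^3+4a_6T,\\
  T^2&\mapsto-10a_1T^4-5a_3T^2, & T^3&\mapsto-4a_1T^5-4a_3T^3+2a_4T^2+a_6,\\
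  1&\mapsto-35a_1T^2,           & T&\mapsto-20a_1T^3-4a_3T-a_4 .
\end{align*}
The left column proves the first claim. When the right column is summed with weights
$a_1,a_3,a_4,a_6$, all terms cancel in pairs except $-2a_3^2T^4+2a_4^2T^2$. Adding the left column
with weights $a_0,a_2,a_5,a_7$ yields $AT^4-CT^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
The linear identity is Lemma~\ref{lem:reiss}(a). Put $S(f)=\sum_iR_f(r_i,1)^3/f'(r_i)^3$; we must
show that $S(f)=0$.

Suppose first that $H=\lambda XZ$. Then $R_f$ is a multiple of $q$ by Lemma~\ref{lem:four}, and we
may assume $q\neq0$, which says exactly that $f\notin V$. Since $A=C=0$, Lemma~\ref{lem:L} gives
$Lf=0$. It also shows that $L$ has rank at most two on the four-dimensional space $V$, so $L$ kills
two independent elements $u,v\in V$. Now $f,u,v$ are independent, and
Proposition~\ref{prop:criterion} gives $S(f)=0$.

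In general, the numbers $R_f(r_i,1)/f'(r_i)$ are the residues of the differential
\[
  \omega_f=\frac{R_f(T,1)}{f(T)}\,dT=\frac{R_f}{f}\,(Z\,dX-X\,dZ)
\]
at the zeros of $f$ on $\PP^1$. For $\gamma\in\SL_2(\Fbar)$ we have
$\omega_{f\circ\gamma}=\gamma^*\omega_f$, so replacing $f$ by $f\circ\gamma$ does not change these
residues. Moreover $S$, being symmetric in the roots, is a regular function on the irreducible
variety of septics with $a_0\Disc(f)\ne0$. It is therefore enough to treat the open subset on which
$H$ has two distinct zeros in $\PP^1$, neither of them a zero of $f$. This subset is nonempty, as
it contains $X^7+Z^7$ by \eqref{eq:values}. For such an $f$, choose $\gamma$ with
$H\circ\gamma=\lambda XZ$. The form $f\circ\gamma$ does not vanish at $\infty$, so it is again a
separable polynomial of degree seven, and $S(f)=S(f\circ\gamma)=0$ by the first case.
\end{proof}

\begin{remark}
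The following is not needed, but it explains where $L$ comes from. In homogeneous terms,
$Lb=\frac1{60}(b,q)_3+3\,(b,a_3X+a_4Z)_1$ for every septic $b$. For a given $f$, the equation
$(f,q)_3+(f,\kappa)_1=0$ imposes seven linear conditions on the eight coefficients of a quintic $q$
and a linear form $\kappa$. It thus has a nonzero solution, and Cramer's rule suggests looking for
one of degree seven in the coefficients of $f$, which is the degree of $R_f$.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

The deduction follows \cite[\S5]{CMNU}. For a generator $\theta$, the images of $a$ under the
seven $F$-embeddings $E\to\Fbar$ are the numbers $y_i$ attached to $f_\theta$. Hence
$\tr(a)=\tr(a^3)=0$ by Theorem~\ref{thm:identity}.

For arbitrary $\theta$, let $f_\theta$ denote the characteristic polynomial. Its coefficients are
polynomial functions on the affine space underlying $E$, so the conditions $\Disc(f_\theta)\ne0$
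and $q_{f_\theta}\neq0$ define an open subset $\mathcal W$. The first condition makes $\theta$ a
generator. By Lemma~\ref{lem:four}, $R_f$ is not identically zero, so some septic has both
$R_f\ne0$ and $a_0\Disc(f)\neq0$. By homogeneity we may take it monic, and then it is the
characteristic polynomial of an element of $E\otimes_F\Fbar\cong\Fbar^{\,7}$. Thus $\mathcal W$ is
nonempty, and so is $\mathcal W(F)$, because $F$ is infinite.

If $\theta\in\mathcal W(F)$, then $q_{f_\theta}$ is a nonzero polynomial over $F$ of degree less
than seven, so $a\ne0$. A nonzero element of trace zero does not lie in $F$, and as $7$ is prime it
generates $E$. Newton's identities give the shape of its minimal polynomial. \qed

\section{Comparison with the original formula}\label{sec:compare}

The covariant of \cite{CMNU} is $Q_f=7HP_5-10C_1T_1$, where
\[
  T_1=(f,(f,f)_4)_4,\qquad C_1=(f,(f,(f,f)_2)_5)_7,\qquad P_5=(f,(f,T_1)_3)_5 ,
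\]
and the polynomial used there is $Q_f(T,1)/(2^{32}3^{14}5^6\cdot7)$. We check that this is our
$q_f$. Part (b) of the next lemma appears in \cite[Lemma~4.4]{CMNU}, and we prove it by the same
method.

\begin{lemma}\label{lem:recouple}
Let $f$ be a binary septic.

\textup{(a)} For every binary quintic $u$ we have $(f,(f,u)_3)_5=\frac{15}4(H,u)_2$.

\textup{(b)} We have $T_1=-20\,(H,f)_2$ and $C_1=\frac{21}2(H,H)_2$.
\end{lemma}

\begin{proof}
For any form $\varphi$ and odd $r$, the definition gives
\begin{equation}\label{eq:easy}
  (XZ,\varphi)_2=-2\varphi_{XZ},\qquad
  (X^7+Z^7,\varphi)_r=\frac{7!}{(7-r)!}\bigl(X^{7-r}\partial_Z^r-Z^{7-r}\partial_X^r\bigr)\varphi .
\end{equation}

(a) Both sides are quadratic in $f$, and seventh powers of linear forms span the septics. By
polarisation it suffices to take for $f$ a sum of two seventh powers, and by density and
\eqref{eq:equiv} we may take $f=X^7+Z^7$. The left side is then
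\[
  -210\cdot2520\,\bigl[X^2\partial_Z^5(Z^4u_{XXX})+Z^2\partial_X^5(X^4u_{ZZZ})\bigr].
\]
For $u=X^5$, $X^4Z$, $X^3Z^2$ the bracket is $0$, $2880X^3$, $4320X^2Z$, so by symmetry it is
always $720u_{XZ}$. The left side is thus $-15\cdot5040^2u_{XZ}$, while
$(H,u)_2=-4\cdot5040^2u_{XZ}$.

(b) We use three classical facts \cite{Olver,Springer}. By Hermite reciprocity, the covariants of
degree $d$ and order $m$ of the septic form a space of the same dimension as those of degree $7$
and order $m$ of the binary $d$-ic. The covariants of the cubic are generated by four, of
(degree, order) $(1,3)$, $(2,2)$, $(3,3)$, $(4,0)$. The invariants of the quartic are generated by
two, of degrees $2$ and $3$. Only one monomial in the former has type $(7,5)$, and only one
monomial in the latter has degree $7$. So each identity takes place in a space of dimension one,
and can be tested on one septic at which its sides are nonzero.

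For $f=X^6Z+XZ^6$ we have $(f,f)_4=2(360^2-4\cdot120^2)X^3Z^3=144000X^3Z^3$. Lemma~\ref{lem:four}
gives $T_1=-2400\cdot720^2(X^5+Z^5)$, and \eqref{eq:values} gives
$(H,f)_2=120\cdot720^2(X^5+Z^5)$.

For $f=X^7+Z^7$ we have $H=\lambda XZ$ with $\lambda=2\cdot5040^2$, and
$(f,f)_2=2\cdot42^2X^5Z^5$. By \eqref{eq:easy}, $(f,X^5Z^5)_5=2520\cdot120\,(X^7-Z^7)$ and
$(f,X^7-Z^7)_7=-\lambda$. Hence $C_1=-21\lambda^2$, while $(H,H)_2=-2\lambda^2$.
\end{proof}

\begin{proposition}\label{prop:compare}
We have $Q_f=-\frac{35}6R_f$. Consequently $Q_f(T,1)/(2^{32}3^{14}5^6\cdot7)=q_f(T)$.
\end{proposition}

\begin{proof}
By density and covariance we may assume $H=\lambda XZ$. With $\delta=\partial_X\partial_Z$,
Lemma~\ref{lem:recouple} gives $T_1=40\lambda\,\delta f$, $C_1=-21\lambda^2$ and
$P_5=-300\lambda^2\delta^2f$. Therefore
\[
  Q_f=2100\lambda^3\,(4\delta-XZ\delta^2)f .
\]
The operator in brackets is symmetric in $X$ and $Z$, and it sends $X^7$, $X^6Z$, $X^5Z^2$,
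$X^4Z^3$ to $0$, $24X^5$, $0$, $-24X^3Z^2$. So $Q_f=50400\lambda^3q$, whereas
$R_f=-8640\lambda^3q$.
\end{proof}

\section{A numerical example}\label{sec:example}

Take $a_1=a_6=1$ and $a_3=a_4=0$, so that $q=T^5+1$. The table in Lemma~\ref{lem:L} shows that $L$
kills $T^6+T$, $7T^5+2$ and $2T^7+7T^2$, and indeed
\[
  W(T^6+T,\ 7T^5+2,\ 2T^7+7T^2)=-28\,(T^5+1)^3 .
\]
The same numerator $q$ thus serves for every separable septic in the span of these three. The
combination with weights $7,7,1$ is
\[
  f=2T^7+7T^6+49T^5+7T^2+7T+14,
\]
which is irreducible over $\QQ$ by Eisenstein's criterion at $7$. If $\theta$ is a root of $f$,
then $a=(\theta^5+1)/f'(\theta)$ generates $\QQ(\theta)$ and has $\tr(a)=\tr(a^3)=0$.

\section{Declaration on the use of artificial intelligence}

This note was written by the AI model Claude (Anthropic). No computer algebra was used, and the
proofs rely on no calculations beyond those in the text.

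\end{document}
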